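# A converse to Shimura's algebraicity theorem for Rankin–Selberg series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a cusp form, and let $g$ run over the integral modular forms of a fixed lower weight $l\ge 3/2$ whose level and size are at most $T$. At Shimura's critical points, the values of the Rankin–Selberg series of $h$ and $g$ are combinations of boundedly many periods, with algebraic coefficients of logarithmic height $O(\log T)$. We prove that at every other point of $\frac12\mathbf Z$, trivial zeros excepted, the number of periods, the degree of the coefficient field or the logarithmic height must exceed a fixed power of $T$. In this quantitative sense, Shimura's theorem for half-integral weight has no counterpart at any positive integer.

**Mathematics Subject Classification** 11F67, 11F37, 11J72

## 1. Introduction

Given a Dirichlet series attached to modular forms, one would like to know all the points at which its values are of arithmetic nature. Let $h$ be a cuspidal Hecke eigenform of weight $k$, and let $g$ be a modular form of weight $l<k$, both with algebraic coefficients. Suppose that $k-l$ is an integer. Shimura [Sh2], [Sh3] proved that the values of the Rankin–Selberg series $R(s,h,g)$ at
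$$s=l,\ l+1,\ \dots,\ k-1$$
are, up to powers of $\pi$, algebraic multiples of a period which does not depend on $g$. His method also bounds the denominators by a power of the level of $g$, and bounds of this kind underlie $p$-adic interpolation (cf. [Hi]). For integral weights these points are the critical points of Deligne. For half-integral weights there is no Euler product, and Deligne's conjecture does not say whether the list is complete.

Katsurada [Ka, Section 7] asked what happens in half-integral weight at the integers, which lie halfway between Shimura's points. There is a reason to hope for algebraicity there. If $g=\theta$, the series is essentially the $L$-function of the Shimura lift of $h$ at $2s$ (cf. [Sh1]), and integers and half-integers are equally good. Katsurada and Mizuno [K-M] and Katsurada [Ka] gave linear dependence statements at integers for the twists of certain Eisenstein series. They derived them from explicit formulas for twisted Koecher–Maaß series and a theorem of Choie and Kohnen [C-K]. We comment on this at the end of Section 7.

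In this paper we show that Shimura's list is complete for $l\ge 3/2$, in the following sense. Let $g$ run over the integral forms of weight $l$ whose level and size are at most $T$. Let $\mathcal C(s,T)$ be the infimum of the numbers $B$ such that all the values $R(s,h,g)$ are linear combinations of at most $B$ complex numbers, with coefficients of logarithmic height at most $B$ in a number field of degree at most $B$. For $s\in\frac12\mathbf Z$ we prove (cf. Theorem 2.1) that
$$\mathcal C(s,T)=O(\log T)$$
at Shimura's points and at the trivial zeros, while
$$T^{\delta}<\mathcal C(s,T)\le T^{O(1)}$$
at all other points, with an explicit $\delta>0$. For $l=3/2$ we need a mild condition on $h$.

The lower bound is the new result. The upper bound $T^{O(1)}$ uses only linearity in $g$, so the lower bound is best possible apart from the exponent. It answers Katsurada's question in the negative for statements which, like Shimura's, are uniform in $g$ and have controlled denominators. It does not give the transcendence of any single value, and it does not settle the case in which $g$ runs only over the twists of one form.

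The proof goes through twisted Koecher–Maaß series, as in [Ka], but we lift $h$ to the real hyperbolic space of dimension $2l+1$. The twists of the Koecher–Maaß series of this lift are expressed by Rankin–Selberg series. Near a cusp they have an asymptotic expansion, whose harmonic part terminates only at Shimura's points and the trivial zeros. We sum the twists, with suitable signs, over lattice points on a sphere. This cancels the first $T^{\epsilon}$ terms of the expansion while the level stays below $T$. We obtain nonzero combinations of values of many very small sizes, and Liouville's inequality finishes the proof.

Several ingredients are due to others. The theta lift is of the type studied by Kudla and Millson [Ku-M] (see also [F-M], [M-S]), and we compute it by the method of Niwa [Ni] and Borcherds [Bo]. The Dirichlet series with harmonic polynomials go back to Maaß [Ma]. The expansion near a cusp is a several-variable form of the quantum modularity of additive twists ([Za], [B-C], [No]). The signs come from the usual pigeonhole argument for the Prouhet–Tarry–Escott problem, and the last step is a simple form of Nesterenko's criterion [Ne].

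**Notation.** We put $\mathbf e(x)=\exp(2\pi i x)$ and $\zeta_N=\mathbf e(1/N)$, and let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$. A point of the upper half plane $\mathbf H$ is written $z=u+iv$. We put $\theta(z)=\sum_{m\in\mathbf Z}\mathbf e(m^2z)$ and $j(\gamma,z)=\theta(\gamma z)/\theta(z)$ for $\gamma\in\Gamma_0(4)$. The lower row of $\gamma$ is $(c,d)$, and the $m$-th Fourier coefficient of a form $f$ is $c_f(m)$.

We write $\operatorname{ht}$ for the absolute logarithmic Weil height. A determinant of size $r$ whose entries have height at most $B$ has height at most $r^2B+r\log r$. For an algebraic number $\alpha\ne0$ we have Liouville's inequality
$$\bigl|\log|\alpha|\bigr|\le[\mathbf Q(\alpha):\mathbf Q]\operatorname{ht}(\alpha).$$
The letters $C$ and $\epsilon$ denote positive constants which depend only on $h$, $l$ and $s$, and which may change from line to line.

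## 2. Rankin–Selberg series of integral forms

We fix $k,l\in\frac12\mathbf Z$ such that $l\ge3/2$ and $\kappa=k-l$ is a positive integer. Throughout the paper we put
$$n=2l,\qquad t=2s-k-l+1 .$$
Thus $t\in\mathbf Z$ when $s\in\frac12\mathbf Z$. Let $M$ be a positive multiple of $4$ and $\omega$ a Dirichlet character mod $M$. We fix a nonzero cusp form $h$ of weight $k$ with
$$h(\gamma z)=\omega(d)\,j(\gamma,z)^n(cz+d)^\kappa h(z)\qquad(\gamma\in\Gamma_0(M)).$$
It need not be an eigenform. We assume that $c_h(m)\neq0$ for some $m$ which is a sum of $n$ squares. This is automatic for $l\ge2$.

Let $N$ be a multiple of $M$, and let $g$ be a modular form of weight $l$ for $\Gamma_1(N)$. For $\gamma\in\Gamma_0(4)$ the function $j(\gamma,z)^{-n}g(\gamma z)$ depends only on $(c,d)$ mod $N$. We denote it by $g_{c,d}$. Its Fourier exponents lie in $N^{-1}\mathbf Z$. We put
$$R(s,h,g)=\sum_{d\ge1,\ (d,N)=1}\omega(d)\,d^{-t-1}\sum_{m=1}^\infty c_h(m)\,c_{g_{0,d}}(m)\,m^{-s},$$
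where the level $N$ is regarded as part of the datum $g$. If $g_{0,d}=\psi(d)g$ for a character $\psi$ mod $N$, this is the usual series
$$L(t+1,\omega\psi)\sum_m c_h(m)c_g(m)m^{-s}.$$
The series $\widetilde R(s,h_1,h_2,\chi)$ of [Ka] is the case where $h=h_1$ and $g$ is the twist of $h_2$ by $\chi$.

We call $g$ *integral* if every $g_{c,d}$ has coefficients in $\mathbf Z[\zeta_N]$ and $g_{c,d}^{\sigma_a}=g_{c,ad}$ for all $a$ prime to $N$. By the reciprocity law for modular functions, the second condition says that $(g/\theta^n)(-1/z)$ has rational coefficients. This is the rational structure which absorbs the Gauss sums in Shimura's theorem. We say that $g$ has *size* at most $T$ if
$$|c_{g_{c,d}}(m)|\le T(1+m)^n\qquad\text{for all } c,d,m.$$
Let $\mathcal G(T)$ be the set of integral forms of weight $l$ whose level $N$ and size are at most $T$.

Let $\mathcal C(s,T)$ be the infimum of the numbers $B\ge1$ with the following property. There are a number field $F$ of degree at most $B$ and at most $B$ complex numbers $\Omega_j$ such that every $R(s,h,g)$ with $g\in\mathcal G(T)$ can be written as
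$$\sum_j\alpha_j\Omega_j,\qquad \alpha_j\in F,\quad \operatorname{ht}(\alpha_j)\le B .$$
The field and the numbers $\Omega_j$ may depend on $T$. Finally put
$$\mathcal S=\{k-1,k-2,k-3,\dots\}\cup\{0,-1,-2,\dots\}.$$
We shall see that $R(s,h,g)$ is entire, and that it vanishes at the points of $\mathcal S$ other than $l,l+1,\dots,k-1$.

**Theorem 2.1.** *Let $s\in\frac12\mathbf Z$, and put $\delta=1/(20000(n+2))$. Then the following hold for all sufficiently large $T$.*

(1) *If $s\in\mathcal S$, then $\mathcal C(s,T)\le C\log T$.*

(2) *If $s\notin\mathcal S$, then $T^\delta<\mathcal C(s,T)\le T^C$.*

We prove (1) in Section 3 and (2) in Section 7. The forms used for (2) are theta series. For a polynomial $P$ on $\mathbf R^n$ and $x\in\mathbf R^n$ put
$$\vartheta_P(z;x;c,d)=\sum_{\lambda\in\mathbf Z^n}P\bigl(\lambda+\tfrac c2x\bigr)\,\mathbf e\Bigl(\bigl|\lambda+\tfrac c2x\bigr|^2z+d\bigl(\lambda\cdot x+\tfrac c4|x|^2\bigr)\Bigr),$$
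and put $\vartheta_x(z)=\vartheta_1(z;x;0,1)$.

**Lemma 2.2.** (1) *Let $P$ be harmonic and homogeneous of degree $\nu$. For $\gamma\in\Gamma_0(4)$ and $d'\in\mathbf Z$ we have*
$$\vartheta_P(\gamma z;x;0,d')=j(\gamma,z)^n(cz+d)^\nu\,\vartheta_P(z;x;d'c,d'd).$$

(2) *If $x\in q^{-1}\mathbf Z^n$, then $\vartheta_x$ is an integral form of level $Mq^2$ and size at most $2^n$, and $(\vartheta_x)_{0,d}=\vartheta_{dx}$.*

*Proof.* The transformation law of Jacobi's theta function gives
$$\vartheta_x(\gamma z)=j(\gamma,z)^n\sum_\lambda\mathbf e\Bigl(|\lambda|^2z+(cz+d)\bigl(\lambda\cdot x+\tfrac c4|x|^2\bigr)\Bigr).$$
As a function of $x$, the exponent has gradient $(cz+d)(\lambda+\frac c2x)$ and scalar Hessian. Apply the harmonic operator $P(\nabla_x/2\pi i)$ and then replace $x$ by $d'x$. This proves (1).

If $x\in q^{-1}\mathbf Z^n$, then $\vartheta_1(z;x;c,d)$ depends only on $(c,d)$ mod $4q^2$, as one sees by shifting $\lambda$. Its $m$-th coefficient is a sum of at most $(2\sqrt m+1)^n$ terms. Each term is the $d$-th power of a $4q^2$-th root of unity which does not depend on $d$. This proves (2). $\square$

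## 3. Review on the values at the critical points

The following is Shimura's theorem with its denominators. We include the proof because we need the dependence on the level.

**Proposition 3.1.** *The function $\Gamma(s)\Gamma(s-l+1)R(s,h,g)$ is entire, and Theorem 2.1 (1) holds.*

*Proof.* Put
$$E_{c,d}(z,s')=v^{s'}\sum_{(c',d')\equiv(c,d)\ \mathrm{mod}\ N}(c'z+d')^{-\kappa}|c'z+d'|^{-2s'},$$
$$\mathcal K(z,s')=\sum_{(c,d)}\omega(d)\,g_{c,d}(z)E_{c,d}(z,s'),$$
where $(c,d)$ runs over the pairs mod $N$ with $M\mid c$ and $(c,d,N)=1$. Unfolding gives
$$\int_{\Gamma_0(M)\backslash\mathbf H}\mathcal K(z,s-k+1)\,h(-\bar z)\,v^{k-2}\,du\,dv=2(4\pi)^{-s}\Gamma(s)R(s,h,g).\tag{3.1}$$
Since $\kappa\ge1$, the function $\Gamma(s'+\kappa)E_{c,d}(z,s')$ is entire in $s'$ and of moderate growth in $z$. This proves the first assertion. Hence $R(s,h,g)=0$ at the points of $\mathcal S$ other than $l,\dots,k-1$.

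Now let $s=k-1-r$ with an integer $0\le r<\kappa$. The usual computation of the Fourier expansion (cf. [Mi, Section 7.2]) gives
$$\pi^{r-\kappa}E_{c,d}(z,-r)=\sum_{p=0}^\kappa(\pi v)^{-p}\sum_{m\ge0}a_{c,d}(p,m)\,\mathbf e(mz).$$
Here $a_{c,d}(p,m)$ is a linear combination of the numbers listed below, with $0\le j,j'\le\kappa$. The coefficients of the combination are fixed Laurent polynomials in $N$ over $\mathbf Q(i)$.

- For $m>0$, the sums $\sum\operatorname{sgn}(c')\,c'^{\,j}m'^{\,j'}\zeta_N^{m'd}$ over $c'm'=Nm$ with $c'\equiv c$ mod $N$.
- For $m=0$, the values $\overline B_j(c/N)$ of the periodic Bernoulli functions and, if $N\mid c$, the sums $\sum_{m'\,\mathrm{mod}\,N}\overline B_j(m'/N)\zeta_N^{m'd}$.

Let $g\in\mathcal G(T)$, and put $\mathcal K_g=\pi^{r-\kappa}\mathcal K(z,-r)$ and $F_0=\mathbf Q(\zeta_M,\omega)$. An automorphism of $\overline{\mathbf Q}$ which fixes $F_0$ acts on $\zeta_N$ as $\sigma_a$ with $a\equiv1$ mod $M$. It therefore permutes the terms of $\mathcal K_g$ by $(c,d)\mapsto(c,ad)$. So the coefficient of $(\pi v)^{-p}\mathbf e(mz)$ in $\mathcal K_g$ lies in $F_0$. For bounded $m$, its denominator and all its conjugates are at most $T^C$.

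On the other hand, $\mathcal K_g$ is a nearly holomorphic form of weight $k$, level $M$ and degree at most $\kappa$ in $1/v$. Such forms with coefficients in $F_0$ make up a finite-dimensional $F_0$-vector space which does not depend on $g$. The coordinates of $\mathcal K_g$ in a fixed basis are fixed linear combinations of finitely many of its coefficients. They therefore have height at most $C\log T$, and the assertion follows from (3.1). $\square$

## 4. Explicit formulas for the twisted Koecher–Maaß series of a theta lift

For $\mu\in\mathbf Z^n\smallsetminus\{0\}$ put
$$A(\mu)=\sum_{d\ge1,\ \mu/d\in\mathbf Z^n}\omega(d)\,d^{k+l-2}c_h(|\mu/d|^2).$$
Then $|A(\mu)|\le C|\mu|^C$. For a polynomial $P$ and $x\in\mathbf R^n$ we define
$$Z_P(s,x)=\sum_{\mu\ne0}A(\mu)P(\mu)\,\mathbf e(\mu\cdot x)\,|\mu|^{-2s}\qquad(\operatorname{Re}s\gg0),$$
and we write $Z=Z_1$.

**Proposition 4.1.** *Let $x\in\mathbf Q^n$ have exact denominator $q$. Then*
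$$Z(s,x)=\sum_{d\mid q}\omega(d)\,d^{-t-1}R(s,h,\vartheta_{dx}),$$
*where $\vartheta_{dx}$ is taken of level $M(q/d)^2$.*

*Proof.* By definition,
$$Z(s,x)=\sum_{d''\ge1}\omega(d'')\,d''^{\,-t-1}\sum_mc_h(m)\,c_{\vartheta_{d''x}}(m)\,m^{-s}.$$
Write $d''=dd'$ with $d=(d'',q)$. Then $d'$ runs over the positive integers prime to $q/d$, and Lemma 2.2 (2) gives the result. $\square$

Let $\mathbf H^{n+1}=\{w=(x,y)\mid x\in\mathbf R^n,\ y>0\}$ be the hyperbolic space. We call the sphere with centre $(x_0,0)$ and radius $\rho$ *admissible* if
$$\rho=2/c_0,\qquad x_0=-\rho\lambda_0,$$
where $c_0$ is a positive multiple of $M$, $\lambda_0\in\mathbf Z^n$ and $|\lambda_0|^2\equiv1$ mod $c_0$. Let $\mathbf G$ be the group generated by the inversions in admissible spheres and the translations by $\mathbf Z^n$.

We consider two cases.

- In the first case, $P=1$, $\nu=0$ and $a=l-1$.
- In the second case, $P$ is harmonic and homogeneous of degree $\nu>\kappa$, and $a=k-1$.

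In both cases put $p=|\kappa-\nu|$ and
$$\Phi_P(x,y)=4y^{p+1}\sum_{\mu\ne0}A(\mu)P(\mu)\Bigl(\frac y{4|\mu|}\Bigr)^aK_a(2\pi|\mu|y)\,\mathbf e(\mu\cdot x),\tag{4.1}$$
where $K_a$ is the Bessel function. Put $\mathfrak g_a(s)=(\pi/4)^a\pi^{-2s}\Gamma(s)\Gamma(s-a)$. Termwise integration gives
$$\int_0^\infty\Phi_P(x,y)\,y^{t-\nu}\frac{dy}y=\mathfrak g_a(s)Z_P(s,x)\qquad(\operatorname{Re}s\gg0).\tag{4.2}$$

**Proposition 4.2.** (1) *There is a $\mathbf G$-invariant function $\Psi(w,\eta)$ on the unit tangent bundle of $\mathbf H^{n+1}$ such that*
$$\Psi(w,y\partial_y)=\Phi_1(w),\qquad\Psi(w,-\eta)=(-1)^\kappa\Psi(w,\eta),$$
*and such that $|\Psi(w,\eta)|\le C\exp(-\epsilon y)$ for $y\ge1$.*

(2) *In the second case, $\Phi_P(x_0,\rho^2/y)=\Phi_P(x_0,y)$ for every admissible sphere.*

*Proof.* Put $\varrho(c,d)=((c\bar z+d)/v)^p$ in the first case and $\varrho(c,d)=(cz+d)^p$ in the second. Define
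$$\Theta(z,w)=y^{p+1}\sum_{c\in M\mathbf Z,\ d\in\mathbf Z}\omega(d)\,\varrho(c,d)\exp\Bigl(-\frac{\pi y^2|cz+d|^2}{4v}\Bigr)\vartheta_P(z;x;c,d).\tag{4.3}$$
Every pair $(c,d)$ with $\omega(d)\neq0$ is a positive multiple of a unique lower row of $\Gamma_0(M)$. By Lemma 2.2 (1), $\Theta$ is therefore the Poincaré series, for the multiplier $\overline{\omega}(d)j(\gamma,z)^n(cz+d)^\kappa$, formed from its terms with $c=0$ and $d>0$.

Let $\mathcal F$ be a fundamental domain for $\Gamma_0(M)$ made of translates of the standard domain for $SL_2(\mathbf Z)$. We unfold, and use $p+2a-\nu=k+l-2$ together with
$$\int_0^\infty v^a\exp\Bigl(-\frac{\pi y^2d^2}{4v}-4\pi|\lambda|^2v\Bigr)\frac{dv}v=2\Bigl(\frac{yd}{4|\lambda|}\Bigr)^aK_a(2\pi d|\lambda|y).$$
This gives
$$\Phi_P(w)=\int_{\mathcal F}\Theta(z,w)\,h(-\bar z)\,v^{k-2}\,du\,dv.\tag{4.4}$$

We next apply Poisson summation to $d$. Write $\omega(d)=\sum_{m\in M^{-1}\mathbf Z/\mathbf Z}\widehat\omega(m)\mathbf e(md)$. For $Q=(\lambda,c,m)$ in $\mathcal L=\mathbf Z^n\times M\mathbf Z\times M^{-1}\mathbf Z$ put
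$$\Delta(Q)=|\lambda|^2-cm,\qquad m_x=m+\lambda\cdot x+\tfrac c4|x|^2,\qquad f_Q(w)=\frac{m_x}y+\frac{cy}4 .$$
Let $H_p(\alpha)=\int_{\mathbf R}(\tau+i\alpha)^p\exp(-\pi\tau^2)\,d\tau$. This is a polynomial of exact degree $p$ and of parity $(-1)^p$. Completing the square, we find
$$\int_{\mathbf R}(\tau\mp icv)^p\exp\Bigl(-\frac{\pi y^2\tau^2}{4v}\Bigr)\mathbf e(m_x\tau)\,d\tau=\Bigl(\frac{2\sqrt v}y\Bigr)^{p+1}H_p\Bigl(2\sqrt v\Bigl(\frac{m_x}y\mp\frac{cy}4\Bigr)\Bigr)\exp\Bigl(-\frac{4\pi vm_x^2}{y^2}\Bigr).$$
We use this with $\tau=d+cu$. Since $\Delta(Q)=|\lambda+\frac c2x|^2-cm_x$ and $y\nabla_xf_Q=\lambda+\frac c2x$, we obtain
$$\Theta(z,w)=v^{a-k+1}(2\sqrt v)^{p+1}\sum_{Q\in\mathcal L}\widehat\omega(m)\,P(y\nabla_xf_Q)\,H_p(2\sqrt v\,\phi_Q)\,\mathbf e(\Delta(Q)z)\exp(-4\pi vf_Q^2).\tag{4.5}$$
Here $\phi_Q=-y\partial_yf_Q$ in the first case and $\phi_Q=f_Q$ in the second.

The group $\mathbf G$ permutes the functions $f_Q$. Translation by $b\in\mathbf Z^n$ replaces $Q$ by
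$$\bigl(\lambda+\tfrac c2b,\ c,\ m+\lambda\cdot b+\tfrac c4|b|^2\bigr).$$
An admissible sphere is the zero set of $f_{Q_0}$, where $Q_0=(\lambda_0,c_0,m_0)$, $\Delta(Q_0)=1$ and $m_0\in\mathbf Z$. The inversion in it replaces $Q$ by
$$Q-(2\lambda\cdot\lambda_0-cm_0-c_0m)\,Q_0 .$$
This is immediate for the unit sphere, and follows in general by a similarity. Both substitutions preserve $\mathcal L$, $\Delta(Q)$ and $m$ mod $\mathbf Z$.

The inversion sends $(x_0,y)$ to $(x_0,\rho^2/y)$, and it preserves the horizontal unit vectors $y\partial_{x_j}$ at these points. So (4.4) and (4.5) prove (2).

To prove (1), replace $\phi_Q$ by $-df_Q(\eta)$ in (4.5), and define $\Psi(w,\eta)$ by the integral (4.4) with this kernel. All the assertions except the bound are then clear. We have
$$df_Q(\eta)=\eta'\cdot\bigl(\lambda+\tfrac c2x\bigr)+\eta''y\partial_yf_Q,\qquad|\eta'|^2+\eta''^2=1 .$$
Hence $H_\kappa(-2\sqrt v\,df_Q(\eta))$ is a combination of the $H_j(-2\sqrt v\,y\partial_yf_Q)$ with $j\le\kappa$. The multipliers are polynomials in $\sqrt v(\lambda+\frac c2x)$ with bounded coefficients.

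The Poisson summation above is valid for any polynomial $P$ and any $p$, so we may reverse it term by term. The pair $(c,d)=(0,0)$ does not occur, because $\omega(0)=0$. Let $z\in\mathcal F$, and let $v'$ be the imaginary part of the equivalent point in the standard domain. Then $v+v^{-1}\le Cv'$, and $|cz+d|^2/v\ge\epsilon/v'$ for $(c,d)\ne(0,0)$. For $y\geq1$ the kernel is therefore at most $C(yv')^C\exp(-\epsilon y^2/v')$, uniformly in $x$ and $\eta$. Since $h$ is cuspidal,
$$|\Psi(w,\eta)|\le Cy^C\int_{1/2}^\infty v'^{\,C}\exp(-\epsilon v'-\epsilon y^2/v')\,dv' .$$
This gives the bound, with a smaller $\epsilon$. $\square$

By (4.1), (4.2) and part (2) of the proposition, we obtain the following.

**Corollary.** *In the second case, for every admissible sphere the function $\mathfrak g_{k-1}(s)Z_P(s,x_0)$ is entire, and*
$$\mathfrak g_{k-1}(s)Z_P(s,x_0)=\rho^{2t-2\nu}\,\mathfrak g_{k-1}(s^*)Z_P(s^*,x_0),\qquad s^*=s-t+\nu.\tag{4.6}$$

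## 5. Relation between the twists at neighbouring cusps

Take an admissible sphere $(x_0,\rho)$. The constants in this section do not depend on it. We write $\Phi=\Phi_1$, and for $\xi\in\mathbf R^n$ and $\operatorname{Re}t\gg0$ we put
$$I(t;\xi)=\int_0^\infty\Phi(x_0+\xi,y)\,y^t\frac{dy}y=\mathfrak g_{l-1}(s)Z(s,x_0+\xi),$$
$$a_j(t;\xi)=\frac1{j!}\int_0^\infty(\xi\cdot\nabla_x)^j\Phi(x_0,y)\,y^t\frac{dy}y .$$
Thus $a_j(t;\xi)$ is a homogeneous polynomial of degree $j$ in $\xi$. By (4.1),
$$a_j(t;\xi)=\frac{(2\pi i)^j}{j!}\,\mathfrak g_{l-1}(s)\sum_{\mu\ne0}A(\mu)(\xi\cdot\mu)^j\,\mathbf e(\mu\cdot x_0)\,|\mu|^{-2s}.\tag{5.1}$$

**Theorem 5.1.** *The coefficients of the polynomials $a_j(t;\cdot)$ are entire in $t$. Let $b\in\mathbf Z^n\smallsetminus\{0\}$ and $\xi=\rho^2b/|b|^2$.*

(1) *The function $I(t;\xi)$ is entire, and $I(t;\xi)=(-1)^\kappa|\xi|^{2t}I(-t;-\xi)$.*

(2) *Fix $t\ge0$. For every $J\ge1$, the numbers $a_J(\pm t;\xi)$ and*
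$$I(t;\xi)-\sum_{j<J}\Bigl\{a_j(t;\xi)+(-1)^\kappa|\xi|^{2t}a_j(-t;-\xi)\Bigr\}$$
*have absolute value at most $\rho^{-C}(CJ/|b|)^J$.*

*Proof.* Let $\iota$ be the inversion in the sphere and $\tau_b$ the translation by $b$. The element $\iota\tau_b\iota$ of $\mathbf G$ sends $\infty$ to $x_0+\xi$, and $x_0-\xi$ to $\infty$. So it maps the vertical geodesic over $x_0-\xi$ onto the one over $x_0+\xi$, reversing the direction.

This element also preserves the $y$-coordinate of $\iota w$. On either geodesic that coordinate equals $\rho^2y/(|\xi|^2+y^2)$, which is largest at $y=|\xi|$. Hence Proposition 4.2 (1) gives
$$\Phi(x_0+\xi,y)=(-1)^\kappa\,\Phi(x_0-\xi,|\xi|^2/y).$$
It follows that
$$I(t;\xi)=U(t;\xi)+(-1)^\kappa|\xi|^{2t}U(-t;-\xi),\qquad U(t;\xi)=\int_{|\xi|}^\infty\Phi(x_0+\xi,y)\,y^t\frac{dy}y .\tag{5.2}$$
This proves (1).

Let $\xi_1\in\mathbf R^n$ be a unit vector, and put $\varphi(\zeta)=\Phi(x_0+\zeta\xi_1,y)$. By (4.1), $\varphi$ is holomorphic for $|\operatorname{Im}\zeta|\le y/2$, and there
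$$|\varphi(\zeta)|\le Cy^{-C}\exp(-\epsilon y).\tag{5.3}$$
For real $\zeta$ with $|\zeta|\le y$ we have the better bound
$$|\varphi(\zeta)|\le Y(y):=Cy^{-C}\exp(-\epsilon y-\epsilon\rho^2/y).\tag{5.4}$$
Indeed, if $y\ge\rho^2/2$, this follows from (5.3). If $y<\rho^2/2$, the image of the point under $\iota$ has $y$-coordinate at least $\rho^2/(2y)>1$, and we apply Proposition 4.2 (1).

We now apply the two-constants theorem to the two halves of the disc $|\zeta|\le y/2$. It shows that (5.4) also holds for complex $\zeta$ with $|\zeta|\le y/4$, after $\epsilon$ is decreased. By Cauchy's inequality,
$$\Bigl|\frac1{j!}(\xi\cdot\nabla_x)^j\Phi(x_0,y)\Bigr|\le\Bigl(\frac{4|\xi|}y\Bigr)^jY(y)\qquad(\xi\in\mathbf R^n).\tag{5.5}$$
In particular $a_j(t;\xi)$ is entire in $t$. Moreover, for all $y>0$,
$$\Bigl|\mathbf 1_{y\ge|\xi|}\,\Phi(x_0+\xi,y)-\sum_{j<J}\frac1{j!}(\xi\cdot\nabla_x)^j\Phi(x_0,y)\Bigr|\le3\Bigl(\frac{8|\xi|}y\Bigr)^JY(y).\tag{5.6}$$
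For $y\ge8|\xi|$ this is a bound for the tail of the Taylor series. For $y<8|\xi|$ it follows by estimating each term separately with (5.4) and (5.5).

We may assume that the exponent $C$ in $Y(y)$ exceeds $t$. Then
$$\int_0^\infty y^{\pm t-J}Y(y)\frac{dy}y\le C\,\Gamma(J+C\mp t)\,(\epsilon\rho^2)^{-(J+C\mp t)} .$$
We integrate (5.5) and (5.6) against $y^{\pm t}\,dy/y$, and use (5.2) and $|\xi|=\rho^2/|b|\le1$. This proves (2). $\square$

## 6. Small linear combinations of special values

Fix a shortest vector $\mu_0\in\mathbf Z^n$ with $c_h(|\mu_0|^2)\ne0$. Then $A(\mu_0)=c_h(|\mu_0|^2)\ne0$.

**Lemma 6.1.** *Let $\beta_0$ be a sufficiently large power of $5$. There exist an integer $\beta$ with $\beta_0\le\beta\le\beta_0^2$, a set $\mathcal B=-\mathcal B$ of vectors of length $\beta$ in $\mathbf Z^n$, signs $\varepsilon(b)=(-1)^\kappa\varepsilon(-b)$ for $b\in\mathcal B$, and an integer $\nu\equiv\kappa$ mod $2$, with the following properties.*

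(1) $\frac12\beta_0^{1/(21(n+2))}\le\nu<\#\mathcal B\le\beta^{1/20}$.

(2) *$\sum_b\varepsilon(b)f(b)=0$ for every polynomial $f$ of degree less than $\nu$.*

(3) *The polynomial $P(\mu)=\sum_b\varepsilon(b)(b\cdot\mu)^\nu$ is harmonic, and $|P(\mu_0)|\ge1$.*

*Proof.* By Hurwitz's formula, $\beta_0^2$ has exactly $6\beta_0$ representations as a sum of three squares. Put $J=\lfloor\beta_0^{1/(21(n+2))}\rfloor$ and $L=J^{n+2}$. Since $n\ge3$, we can choose $L$ vectors of length $\beta_0$ in $\mathbf Z^n$, no two of them opposite.

To each subset of these vectors attach its sums of the monomials of degree less than $J$. There are at most $(2L\beta_0^J+1)^{J^n}<2^L$ possible results. So two distinct subsets give the same result.

Take the difference of their indicator functions, and extend it by $\varepsilon(-b)=(-1)^\kappa\varepsilon(b)$. Let $\mathcal B$ be its support. Let $\nu$ be the least degree of a polynomial $f$ with $\sum\varepsilon(b)f(b)\ne0$. Then $\nu\ge J$ and $\nu\equiv\kappa$ mod $2$. Also $\nu<\#\mathcal B\le2L$, because a product of $\#\mathcal B-1$ affine functions isolates one point of $\mathcal B$.

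The homogeneous polynomial $P_0(\mu)=\sum\varepsilon(b)(b\cdot\mu)^\nu$ is nonzero. For $\mathbf u\in\mathbf R^n$ put
$$\varsigma_{\mathbf u}(b)=|\mathbf u|^2b-2(\mathbf u\cdot b)\mathbf u .$$
Every direction is the image of the direction of $\mu_0$ under a reflection. Hence $P_0(\varsigma_{\mathbf u}\mu_0)$ is a nonzero polynomial of degree $2\nu$ in $\mathbf u$, and it is nonzero at some $\mathbf u\in\{0,1,\dots,2\nu\}^n$.

The map $\varsigma_{\mathbf u}$ is a symmetric integral similitude of ratio $|\mathbf u|^2\le\beta_0$. We transport $\mathcal B$ and $\varepsilon$ by it, and put $\beta=|\mathbf u|^2\beta_0$. Then (1) and (2) hold, and $P(\mu_0)=P_0(\varsigma_{\mathbf u}\mu_0)$ is a nonzero integer. Finally, the Laplacian of $P$ is $\nu(\nu-1)\beta^2\sum\varepsilon(b)(b\cdot\mu)^{\nu-2}$, which vanishes by (2). $\square$

**Lemma 6.2.** *Let $G>1$ be a power of $M$. There is a nonempty finite family $\mathcal X$ of centres of admissible spheres of radius $2/G^2$ such that*
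$$\sum_{x_0\in\mathcal X}\mathbf e(\mu\cdot x_0)=0\qquad\text{for all }\mu\in\mathbf Z^n\text{ with }0<|\mu|^2<G/(2M^2).$$

*Proof.* By Hensel's lemma there is an integer $\alpha$ with $\alpha^2\equiv1-M^2$ mod $G^2$. Let $w_1,w_3,\dots,w_n$ run over $\{1,\dots,G\}$, and put
$$\lambda_0=(M,\alpha,0,\dots,0)+G\,(\alpha w_1,-Mw_1,w_3,\dots,w_n),\qquad x_0=-2\lambda_0/G^2 .$$
The two vectors in this sum are orthogonal, so $|\lambda_0|^2\equiv1$ mod $G^2$.

The exponential sum vanishes unless $G$ divides $2(\alpha\mu_1-M\mu_2)$ and all $2\mu_j$ with $j\ge3$. In that case $G$ also divides $2((M^2-1)\mu_1^2+M^2\mu_2^2)$. If $2M^2|\mu|^2<G$, this forces $\mu=0$. $\square$

**Theorem 6.3.** *Let $s\in\frac12\mathbf Z\smallsetminus\mathcal S$, and let $T$ be sufficiently large. There are an integer $K\ge T^{5\delta}$ and nonzero numbers $S_0,\dots,S_K$ with*
$$|S_{i+1}|\le\exp(-K)\,|S_i|\qquad(0\le i<K).$$
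*Each $S_i$ is a sum of at most $T^{1/2}$ terms $\pm Z(s,x)$ with $x\in q_i^{-1}\mathbf Z^n$, where $q_i$ is a positive integer and $Mq_i^2\le T$.*

*Proof.* Let $\beta_0$ be the largest power of $5$ with $\beta_0^{91}\le T$. Take $\beta,\mathcal B,\varepsilon,\nu,P$ from Lemma 6.1. Let $G$ be the power of $M$ with $\beta^4\le G<M\beta^4$, and put $\rho=2/G^2$. In Steps 1 to 3 we assume that $t\ge0$.

*Step 1. The choice of the centre.* Put $s^*=s-t+\nu$. Since $\nu$ is large, the series $Z_P(s^*,x)$ converges absolutely. Its coefficient at $\mu_0$ has absolute value at least $C^{-\nu}$. Its coefficient at $\mu$ is at most $C\beta^{\nu+1}|\mu|^{C-\nu}$. So the terms with $|\mu-\mu_0|^2\ge G/(2M^2)$ contribute at most $C^\nu\beta^{C-\nu}$ in all.

Average $Z_P(s^*,x_0)\mathbf e(-\mu_0\cdot x_0)$ over the family of Lemma 6.2. We find an admissible sphere $(x_0,\rho)$ with $|Z_P(s^*,x_0)|\ge C^{-\nu}$.

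Since $s\notin\mathcal S$, both $\mathfrak g_{k-1}(s)$ and $\mathfrak g_{l-1}(s)$ are finite and nonzero. This is where the hypothesis on $s$ is used. Also $|\mathfrak g_{k-1}(s^*)|\ge C^{-\nu}$. Hence (4.6) gives
$$|\mathfrak g_{l-1}(s)Z_P(s,x_0)|\ge C^{-\nu}\rho^{2t-2\nu}.\tag{6.1}$$

*Step 2. Approximation by a polynomial.* Put $\xi_b=\rho^2b/\beta^2$. For a positive integer $r$ put
$$W_t(r)=\sum_{b\in\mathcal B}\varepsilon(b)\,I(t;\xi_b/r).$$
Define
$$\Pi(\tau)=\sum_{b\in\mathcal B}\varepsilon(b)\sum_{j<5\nu}\Bigl\{a_j(t;\tau\xi_b)+(-1)^\kappa(\tau\rho^2/\beta)^{2t}a_j(-t;-\tau\xi_b)\Bigr\}.$$
Since $t$ is a nonnegative integer, $\Pi$ is a polynomial in $\tau$, of degree at most $D=6\nu$.

We apply Theorem 5.1 (2) to the vectors $rb$, with $J=5\nu$. Since $\nu\le\beta^{1/20}$ and $\rho^{-1}\le C\beta^8$, we get
$$|W_t(r)-\Pi(1/r)|\le\beta^C(C\nu/\beta)^{5\nu}\le\beta^{-9\nu/2}.\tag{6.2}$$
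By Lemma 6.1 (2), the terms of $\Pi$ with $j<\nu$ cancel. Estimating the other terms by Theorem 5.1 (2), we get
$$|\Pi(\tau)|\le\tau^\nu\qquad(0\le\tau\le1).\tag{6.3}$$

If $t>0$, the coefficient of $\tau^\nu$ in $\Pi$ is $\sum_b\varepsilon(b)a_\nu(t;\xi_b)$. If $t=0$ it is twice this sum, because $\nu\equiv\kappa$ mod $2$. By (5.1) and analytic continuation,
$$\sum_b\varepsilon(b)\,a_\nu(t;\xi_b)=\frac{(2\pi i)^\nu}{\nu!}\Bigl(\frac\rho\beta\Bigr)^{2\nu}\mathfrak g_{l-1}(s)Z_P(s,x_0).$$
So (6.1) yields
$$|\Pi^{(\nu)}(0)|\ge C^{-\nu}\rho^{2t}\beta^{-2\nu}\ge\beta^{-5\nu/2}.\tag{6.4}$$

*Step 3. Every intermediate size occurs.* Put $m(r)=\max_{0\le\tau\le1/r}|\Pi(\tau)|$ and $r_0=4D^2$. Markov's inequality says that, on $[0,1/r]$, differentiation multiplies the maximum of a polynomial of degree at most $D$ by at most $2D^2r$. Applying it $\nu$ times and using (6.4), we obtain
$$m(r_0)\ge(8D^4)^{-\nu}\beta^{-5\nu/2}\ge\beta^{-3\nu}.$$

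Let $\beta^{-4\nu}\le\Lambda\le\beta^{-3\nu}$. By (6.3) there is a largest integer $r'\ge r_0$ with $m(r')\ge\Lambda$. Let the maximum $m(r')$ be attained at $\tau'>0$, and put $r=\lfloor1/\tau'\rfloor+1$. Then $r>r'$ and $|\tau'-1/r|\le r'^{-2}$. By Markov's inequality again,
$$\Lambda>m(r)\ge|\Pi(1/r)|\ge(1-2D^2/r')\,m(r')\ge\Lambda/2 .$$
Now (6.3) and (6.2) give
$$r\le2\beta^4,\qquad\Lambda/3\le|W_t(r)|\le2\Lambda.\tag{6.5}$$

*Step 4. Conclusion.* Suppose that $t<0$, and put $s'=k+l-1-s$, which corresponds to $-t$. Then $s'>s$ and $s'>0$. If $s'$ belonged to $\{k-1,k-2,\dots\}$, so would $s$. Hence $s'\notin\mathcal S$, and we can carry out Steps 1 to 3 for $s'$. By Theorem 5.1 (1) and the parity of $\varepsilon$,
$$W_t(r)=\Bigl(\frac{\rho^2}{r\beta}\Bigr)^{2t}W_{-t}(r).$$

Thus, for either sign of $t$ and for every $\Lambda$ as above, there is an $r\le2\beta^4$ with
$$\beta^{-C}\Lambda\le\Bigl|\sum_{b\in\mathcal B}\varepsilon(b)\,Z(s,x_0+\xi_b/r)\Bigr|\le\beta^C\Lambda .$$
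Put $K=\lfloor\sqrt\nu\rfloor$, and let $S_i$ be this sum for $\Lambda=\beta^{-3\nu-iK}$, where $0\le i\le K$. Then $S_i\ne0$ and
$$|S_{i+1}|\le\beta^{2C-K}|S_i|\le\exp(-K)|S_i| .$$
The points $x_0+\xi_b/r$ have the common denominator $q_i=G^4r\beta^2\le2M^4\beta_0^{44}$, so $Mq_i^2\le T$. Finally, Lemma 6.1 (1) gives $K\ge\epsilon\, T^{1/(3822(n+2))}\ge T^{5\delta}$. $\square$

## 7. Applications

**Proof of Theorem 2.1 (2).** We begin with the lower bound. Let $B$, $F$ and $\Omega_1,\dots,\Omega_r$, with $r\le B$, be as in the definition of $\mathcal C(s,T)$. Take $K$ and $S_i$ from Theorem 6.3. We may assume that $B\le K$.

Group the points $x$ occurring in $S_i$ by their exact denominator $q$. By Proposition 4.1,
$$S_i=\sum_{q\mid q_i}\ \sum_{d\mid q}\omega(d)\,d^{-t-1}R(s,h,g_{i,q,d}),$$
where $g_{i,q,d}$ is a sum of at most $T^{1/2}$ forms $\pm\vartheta_{dx}$ of level $M(q/d)^2$. By Lemma 2.2 (2) it belongs to $\mathcal G(T)$. By the divisor bound, the double sum has $T^{o(1)}$ terms. Hence
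$$S_i=\sum_{j=1}^r\alpha_{ij}\Omega_j,\qquad\alpha_{ij}\in F(\omega),\quad\operatorname{ht}(\alpha_{ij})\le BT^{o(1)} .$$

The rows $i=0,\dots,r$ of the matrix $(\alpha_{ij})$ are linearly dependent. By Cramer's rule there is a nontrivial relation
$$\sum_{i=0}^r\gamma_iS_i=0$$
in which each nonzero $\gamma_i$ is, up to sign, a minor of this matrix. Such a minor has height at most $B^3T^{o(1)}$ and degree at most $CB$. Liouville's inequality therefore gives
$$\bigl|\log|\gamma_i|\bigr|\le B^4T^{o(1)}\qquad(\gamma_i\ne0).$$
Let $i$ be the least index with $\gamma_i\ne0$. Then
$$|\gamma_iS_i|\le\sum_{i'>i}|\gamma_{i'}S_{i'}|\le2\exp(-K)\,|S_i|\max_{i'}|\gamma_{i'}| .$$
Since $S_i\ne0$, we obtain $K\le B^4T^{o(1)}$. Thus $B\ge T^{5\delta/4-o(1)}$, which proves the lower bound.

For the upper bound, note that a form of level $N\le T$ is determined by its first $CN^2$ coefficients. For $g\in\mathcal G(T)$ of level $N$, consider the integers $\operatorname{Tr}_{\mathbf Q(\zeta_N)/\mathbf Q}(\zeta_N^jc_g(m))$ with $0\le j<N$ and $m\le CN^2$. They determine $g$, depend $\mathbf Q$-linearly on $g$, and have absolute value at most $T^C$.

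Choose a maximal $\mathbf Q$-linearly independent subset of $\mathcal G(T)$ in each level, and take the corresponding values of $R$ as the $\Omega_j$. There are at most $T^C$ of them. By Cramer's rule, every other value is a combination of them with rational coefficients of height at most $T^C$. $\square$

We return to the question of [Ka]. If $k$ is half an odd integer, no positive integer lies in $\mathcal S$. Theorem 2.1 therefore contains the following.

**Theorem 7.1.** *Let $2\le k_2<k_1$ and $m\ge1$ be integers, and let $h$ be a nonzero cusp form of weight $k_1+1/2$ for $\Gamma_0(4)$. Let $F$ be any number field and $\Omega_1,\dots,\Omega_r$ any complex numbers. Then for every sufficiently large $T$ there is an integral form $g$ of weight $k_2+1/2$, of level and size at most $T$, such that*
$$R(m,h,g)\ne\alpha_1\Omega_1+\dots+\alpha_r\Omega_r$$
*for all $\alpha_j\in F$ with $\operatorname{ht}(\alpha_j)\le T^\delta$. The same holds for $k_2=1$ if $h$ has a nonzero coefficient at some sum of three squares.*

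For integral weights, Theorem 2.1 characterizes Deligne's critical points by the arithmetic of the values alone.

**Theorem 7.2.** *Let $2\le l<k$ be integers, and let $s\in\frac12\mathbf Z$ be a point at which $R(s,h,g)\neq0$ for some $g$ of weight $l$. Then $\mathcal C(s,T)=T^{o(1)}$ if and only if $s$ is an integer with $l\le s\le k-1$.*

**Remark.** (1) The hypothesis $l\ge3/2$ enters through the supply of lattice points on spheres. For $l=1/2$ there are no harmonic polynomials of large degree either. This agrees with the algebraicity of $R(m,h,\theta)$ at integers recalled in Section 1.

(2) Theorem 7.1 leaves open the possibility that the values at an integer lie in a finite-dimensional space, with coordinates of enormous height. Our proof also needs $g$ to vary beyond the twists of a single form. For both reasons it does not disprove [Ka, Theorem 7.1].

(3) The proof of [Ka, Theorem 7.1] applies the theorem of [C-K] at integers to a Siegel cusp form $F$ of even degree $r$. Up to gamma factors, the Koecher–Maaß series of $F$ is the integral of $F(iY)(\det Y)^{s-(r+1)/2}\,dY$ over a fundamental domain. The homological argument treats this integral as a period, which requires the power of $\det Y$ to be a polynomial. For even $r$ this happens at half-integers $s$, that is, with Shimura's parity. We have not been able to recover the case of integers from that argument, and we do not use it here.
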